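# A short proof of the Galati–Knutsen theorem on Seshadri constants of K3 surfaces of degrees 6 and 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Galati and Knutsen that computes the Seshadri constants of smooth complete intersections of types (2,3) and (2,2,2). The main step is a descent: subtracting the hyperplane class from a curve class, and 3 from its multiplicity, preserves the genus inequality and lowers the Seshadri ratio. This reduces both degrees at once to multiplicities 1 and 2. One Chern class computation supplies all the singular curves needed.

## 1. The theorem and what is new

We work over $\mathbb C$. A *curve* is a nonzero effective divisor, and irreducible curves are understood to be reduced. For a smooth projective surface $X$ with hyperplane class $L$, put
$$\varepsilon(X)=\inf_{x\in C}\frac{L\cdot C}{\operatorname{mult}_xC},$$
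where the infimum runs over all curves $C\subset X$ and all points $x\in C$. A *Seshadri curve* is a curve attaining the infimum. Every curve through $x$ has an irreducible component whose ratio at $x$ is no larger, so the infimum may be taken over irreducible curves.

Bauer [Ba] computed $\varepsilon(X)$ for quartic surfaces. Galati and Knutsen treated the other complete intersection K3 surfaces.

**Theorem** ([GK, Theorem 1.2]). *Let $X$ be a smooth K3 surface containing no lines.*

*(a) If $X\subset\mathbb P^4$ is a complete intersection of type $(2,3)$, then one of the following holds.*

- *(a-i) $\varepsilon(X)=2$, and some Seshadri curve is a hyperplane section with a triple point.*
- *(a-ii) $\varepsilon(X)=3/2$, and all irreducible Seshadri curves are curves with a double point in an elliptic pencil of degree 3.*

*(b) If $X\subset\mathbb P^5$ is a complete intersection of type $(2,2,2)$, then one of the following holds.*

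- *(b-i) $\varepsilon(X)=8/3$, and some Seshadri curve is a hyperplane section with a triple point.*
- *(b-ii) $\varepsilon(X)=5/2$, and all irreducible Seshadri curves are curves with a double point in an elliptic pencil of degree 5.*
- *(b-iii) $\varepsilon(X)=2$, and all irreducible Seshadri curves are conics or curves with a double point in an elliptic pencil of degree 4.*

*Cases (a-ii), (b-ii) and (b-iii) occur on sets of codimension one in the space of all such surfaces.*

### Previous work

The proof in [GK] has three parts.

1. Hyperplane sections with a triple point are constructed on a general surface by degeneration and versal deformation theory ([Ga] and [GK, §2]). Semicontinuity [Og] extends the resulting upper bound to all surfaces.
2. An existence theorem for Seshadri curves is invoked, and their possible invariants are enumerated up to multiplicity 8. Thirteen cases of multiplicity at least 3 are excluded, with the help of Saint-Donat's theory of projective models [SD].
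3. The special cases are realized using Knutsen's existence theorems for K3 surfaces with prescribed curves [Kn1].

Part 1 can be shortened by the classical method of jet bundles. Ciliberto and Verra [CV, Proposition 3.7] use it to compute the expected number of hyperplane sections with a triple point of a surface in $\mathbb P^4$, which is 210 for a sextic K3 surface. The simplest earlier proof I know is that of [GK] with this method substituted in part 1.

### What is new

The new ingredient is the descent in Lemma 2. Galati and Knutsen also subtract multiples of $L$, separately in each numerical case. The observation here is that their genus inequality is itself preserved by $(D,m)\mapsto(D-L,m-3)$, provided one works with divisor classes rather than curves. This replaces the enumeration in part 2 by an induction, treats both degrees together, and proves that Seshadri curves exist.

For part 1, I use the jet bundle method, proved in full in Lemma 1. The same lemma gives the singular members of pencils. For part 3, Bertini's theorem gives the examples.

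No result of [GK], [Ga], [Og], [SD] or [Kn1] is used. Parts (a) and (b) need only textbook surface theory on the single surface $X$. The codimension statement also uses, as in [GK], the standard description of Noether–Lefschetz loci, recalled in §4.

## 2. Two lemmas

Let $X$ be a K3 surface, $L$ an ample class, and $n=L^2$. The *type* of a class $D\in\operatorname{Pic}X$ is $(L\cdot D,\,D^2)$. The intersection form is even, and we have the following standard facts.

- **Riemann–Roch.** If $L\cdot D>0$, then $h^0(D)\ge D^2/2+2$.
- **Hodge index theorem.** $nD^2\le (L\cdot D)^2$.
- **Adjunction.** An irreducible curve $C$ with a point of multiplicity $m$ satisfies $C^2=2p_a(C)-2\ge m(m-1)-2$.

**Lemma 1.** *Let $m\ge2$. If $L\cdot D>0$ and $D^2\ge m(m+1)-6$, then some curve in $|D|$ has a point of multiplicity at least $m$.*

*Proof.* Let $J$ be the bundle of $(m-1)$-jets of $\mathcal O_X(D)$. Its fibre at $x$ is $\mathcal O_X(D)\otimes\mathcal O_X/\mathfrak m_x^m$, so its rank is $N=m(m+1)/2$. By Riemann–Roch there is a subspace $V\subset H^0(D)$ of dimension $N-1$. If the conclusion fails, then $V\otimes\mathcal O_X\to J$ is injective on every fibre. Its cokernel is then a line bundle, so $c_2(J)=0$.

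On the other hand, $J$ has a filtration with quotients $(\operatorname{Sym}^k\Omega_X)(D)$ for $0\le k<m$. The Chern roots of $\Omega_X$ are $\pm\alpha$, where $-\alpha^2=c_2(X)=24$. So the Chern roots of $J$ are $D+w_i\alpha$, where the integers $w_1,\dots,w_N$ have sum zero and are not all zero. Since $D^2\ge0$,
$$c_2(J)=\binom N2D^2+12\sum_i w_i^2>0,$$
a contradiction. ∎

The theorem needs only $m=2$ and $m=3$, where $c_2(J)$ equals $3D^2+24$ and $15D^2+120$.

From here to the end of §3, $X$ is as in the theorem and $L$ is the hyperplane class, so $n\in\{6,8\}$. A class $R$ with $0<L\cdot R\le2$ and $R^2\ge-2$ is effective by Riemann–Roch. Since $X$ contains no lines, it is the class of a smooth conic. Thus
$$0<L\cdot R\le 2\ \text{ and }\ R^2\ge-2\quad\Longrightarrow\quad R\text{ has type }(2,-2).\tag{1}$$

**Definition.** A *candidate* is a pair $(D,m)$, with $D\in\operatorname{Pic}X$ and $m$ a positive integer, such that
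$$0<\frac{L\cdot D}{m}<\frac n3\qquad\text{and}\qquad D^2\ge m(m-1)-2.$$
Its *ratio* is $(L\cdot D)/m$.

By adjunction, an irreducible curve $C$ whose ratio at $x$ is less than $n/3$ gives a candidate $(C,\operatorname{mult}_xC)$.

**Lemma 2 (descent).** *If $(D,m)$ is a candidate with $m\ge3$, then $(D-L,\,m-3)$ is a candidate of strictly smaller ratio.*

*Proof.* Put $d=L\cdot D$. We first show that $d>n$. Otherwise
$$m(m-1)-2\le D^2\le d^2/n\le8,$$
so $m=3$. Then $4n\le d^2<n^2$, so $e=n-d$ is 1 or 2. The class $L-D$ has degree $e$, and
$$(L-D)^2\ge n-2d+4=2e+4-n\ge2e-4.$$
For either value of $e$ this contradicts (1).

So $n<d<nm/3$. This gives $m>3$ and
$$0<\frac{d-n}{m-3}<\frac dm<\frac n3.$$

It remains to check the self-intersection. From $D^2\ge m(m-1)-2$ we get
$$(D-L)^2-\big((m-3)(m-4)-2\big)\ \ge\ 6m-12+n-2d.$$
Since $d<nm/3$ and $n\le8$, the right side is greater than
$$6m-12-\tfrac83(2m-3)=\tfrac23m-4>-2.$$
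It is an even integer, so it is nonnegative. ∎

## 3. Proof of (a) and (b)

Write $\varepsilon=\varepsilon(X)$. Lemma 1 with $D=L$ and $m=3$ gives a hyperplane section with a point of multiplicity at least 3. Hence $\varepsilon\le n/3$. If equality holds, the multiplicity is exactly 3 and this section is a Seshadri curve. These are cases (a-i) and (b-i).

Assume from now on that $\varepsilon<n/3$.

**Step 1: reduction to multiplicities 1 and 2.** If $(D,m)$ is a candidate with $m\le2$, then some curve in $|D|$ has a point of multiplicity at least $m$. This follows from Riemann–Roch for $m=1$ and from Lemma 1 for $m=2$. By Lemma 2 and induction on $m$, every candidate therefore satisfies
$$\varepsilon\le\frac{L\cdot D}{m},\qquad\text{with strict inequality if }m\ge3.\tag{2}$$

Since irreducible curves of ratio less than $n/3$ give candidates, $\varepsilon$ is the infimum of the ratios of all candidates. By Lemma 2 we may restrict to $m\le2$, which leaves finitely many ratios. So a candidate with $m\le2$ has ratio $\varepsilon$. The corresponding curve is a Seshadri curve, and so is one of its irreducible components.

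Now let $C$ be any irreducible Seshadri curve, of degree $d$, attaining $\varepsilon=d/m$ at a point of multiplicity $m$. By (2), $m\le2$.

**Step 2: identification of $C$.** If $m=1$, then $1<d<n/3$. So $n=8$, $C$ is a conic, and $\varepsilon=2$.

Let $m=2$. Irreducible curves of degree at most 2 are smooth, so
$$3\le d<2n/3,\qquad 0\le C^2\le d^2/n.$$
For $n=6$ this says that $C$ has type $(3,0)$.

For $n=8$ it gives $3\le d\le5$ and $p:=p_a(C)\in\{1,2\}$. Since $d>2p-2$, Riemann–Roch on $C$ gives $h^0(\mathcal O_C(1))=d+1-p$. Hence the linear span $\Lambda$ of $C$ has dimension $k\le d-p\le4$. The intersection $X\cap\Lambda$ has dimension one, so $k-1$ general quadrics containing $X$ cut out in $\Lambda$ a one-dimensional scheme containing $C$. By Bézout's theorem,
$$d\le2^{k-1}\le 2^{d-p-1}.$$
This forces $p=1$ and $d\in\{4,5\}$. So $C$ has type $(4,0)$ or $(5,0)$.

Finally, an irreducible curve $C$ with $C^2=0$ belongs to an elliptic pencil. Indeed, $\mathcal O_C(C)=\omega_C\cong\mathcal O_C$, and the sequence
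$$0\to\mathcal O_X\to\mathcal O_X(C)\to\mathcal O_C\to0,$$
together with $H^1(\mathcal O_X)=0$, shows that $|C|$ is a base point free pencil of curves of arithmetic genus one.

The possibilities for $C$ are therefore the following.

| $n$ | type of $C$ | $m$ | $\varepsilon=d/m$ | case |
|---|---|---|---|---|
| 6 | $(3,0)$ | 2 | $3/2$ | (a-ii) |
| 8 | $(5,0)$ | 2 | $5/2$ | (b-ii) |
| 8 | $(4,0)$ | 2 | $2$ | (b-iii) |
| 8 | $(2,-2)$ | 1 | $2$ | (b-iii) |

This proves (a) and (b). ∎

Conversely, any class of a type in the table gives a curve of at most the listed ratio, by Riemann–Roch or Lemma 1. So we have also proved the following.

**Corollary 3.** *$\varepsilon(X)$ is the minimum of $n/3$ and the ratios of those types in the table, for the given $n$, that occur in $\operatorname{Pic}X$.*

## 4. The special cases have codimension one

Let $\mathcal M$ be the moduli space of smooth complete intersections of the given type, now allowing lines. It is open in the 19-dimensional moduli space of polarized K3 surfaces of degree $n$: since $H^1(L)$ and all $H^1(\mathcal I_X(k))$ vanish, the embedding and the equations extend to small deformations of $(X,L)$. Codimensions are the same in $\mathcal M$ and in the Hilbert scheme.

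For $d^2-ns>0$, let $Z_{d,s}\subset\mathcal M$ be the locus of surfaces having a class of type $(d,s)$. We use the following standard fact about Noether–Lefschetz loci (see [MP, §0.2 and §1]).

> The locus $Z_{d,s}$ is closed. It is empty or of pure codimension one, and a very general point of each component has Picard number two.

This reflects the local Torelli theorem: a class $D$ stays algebraic exactly along the hyperplane section $D^\perp$ of the period domain.

By Riemann–Roch, $Z_{1,-2}$ is the locus of surfaces containing a line. By Corollary 3, the special cases occur exactly on the following sets:
$$\begin{aligned}
\text{(a-ii)}:&\quad Z_{3,0}\setminus Z_{1,-2},\\
\text{(b-ii)}:&\quad Z_{5,0}\setminus(Z_{1,-2}\cup Z_{2,-2}\cup Z_{4,0}),\\
\text{(b-iii)}:&\quad (Z_{2,-2}\cup Z_{4,0})\setminus Z_{1,-2}.
\end{aligned}$$
It suffices to show that every type in the table occurs on some smooth surface, and that for fixed $n$ no two of the loci $Z_{d,s}$ above share a component.

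**Every type occurs.** For $n=6$, intersect the cone $x_0x_1=x_2x_3$ in $\mathbb P^4$ with a general cubic. The cubic misses the vertex, so the surface is smooth by Bertini's theorem. The plane $x_0=x_2=0$ cuts out a smooth plane cubic, which has type $(3,0)$.

For $n=8$, let $C\subset\mathbb P^5$ be a smooth conic, an elliptic normal quartic or an elliptic normal quintic. In each case $C$ is cut out scheme-theoretically by quadrics. Three general quadrics through $C$ meet transversally away from $C$, by Bertini's theorem. Along $C$, their differentials are three general sections from a space generating the rank 4 bundle $N^\vee_{C/\mathbb P^5}(2)$. Linear dependence at a given point is a condition of codimension 2, and $\dim C=1$, so they are independent at every point of $C$. The three quadrics thus define a smooth surface, on which $C$ has type $(2,-2)$, $(4,0)$ or $(5,0)$.

**No two loci share a component.** Otherwise a surface of Picard number two has classes $D,D'$ of two different types from our list, of degrees $d,d'$. Put $\delta=d^2-nD^2$ and $\delta'=d'^2-nD'^2$. The projections of $D$ and $D'$ to $L^\perp\subset\operatorname{Pic}X\otimes\mathbb Q$ are proportional, so
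$$\delta\delta'=(dd'-n\,D\cdot D')^2.$$

For $n=6$, the types $(1,-2),(3,0)$ have $\delta=13,9$, and the product is not a square.

For $n=8$, the types $(1,-2),(2,-2),(4,0),(5,0)$ have $\delta=17,20,16,25$. Only the last two have a square product, so we may take $D$ of type $(4,0)$ and $D'$ of type $(5,0)$. Then $20-8\,D\cdot D'=\pm20$, so $D\cdot D'$ is 0 or 5. Accordingly, $D'-D$ or $D+D'-L$ has type $(1,0)$. By Riemann–Roch this class is a line. But a line has self-intersection $-2$, a contradiction.

So each of the three sets is nonempty and of pure codimension one. This completes the proof of the theorem. ∎

## 5. A by-product

In [GK, §4] it is observed that curves with points of multiplicity 4 and 5 could be used in degrees 14 and 24, if they were shown to exist. Lemma 1 provides them. Combined with the adjunction estimate used in [Kn2], it gives the following.

**Corollary 4.** *Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbb ZL$ and $L$ ample. The global Seshadri constant of $L$ is $7/2$ if $L^2=14$, and $24/5$ if $L^2=24$.*

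*Proof.* Let $(n,\mu)$ be $(14,4)$ or $(24,5)$, so that $n=\mu(\mu+1)-6<\mu^2$. By Lemma 1 the constant is at most $n/\mu$. An irreducible curve in $|kL|$ of smaller ratio would have a point of multiplicity at least $k\mu+1$. Adjunction would then give $k^2n\ge k\mu(k\mu+1)-2\ge k^2\mu^2$, which is false. ∎

## References

[Ba] Th. Bauer, *Seshadri constants of quartic surfaces*, Math. Ann. 309 (1997), 475–481.

[CV] C. Ciliberto and A. Verra, *On the variety of tritangential planes to a general K3 surface of degree 6 and genus 4 in $\mathbb P^4$*, arXiv:2406.00822.

[Ga] C. Galati, *On the existence of curves with a triple point on a K3 surface*, Rend. Lincei Mat. Appl. 23 (2012), 295–317.

[GK] C. Galati and A. L. Knutsen, *Seshadri constants of K3 surfaces of degrees 6 and 8*, arXiv:1205.2982.

[Kn1] A. L. Knutsen, *Smooth curves on projective K3 surfaces*, Math. Scand. 90 (2002), 215–231.

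[Kn2] A. L. Knutsen, *A note on Seshadri constants on general K3 surfaces*, arXiv:0704.2377.

[MP] D. Maulik and R. Pandharipande, *Gromov–Witten theory and Noether–Lefschetz theory*, arXiv:0705.1653.

[Og] K. Oguiso, *Seshadri constants in a family of surfaces*, Math. Ann. 323 (2002), 625–631.

[SD] B. Saint-Donat, *Projective models of K3 surfaces*, Amer. J. Math. 96 (1974), 602–639.
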